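\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\psib}{\bm{\psi}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\interior}{int}

\title{Certifying data-driven eigenvalues with a\\ complex-weighted sampling pseudospectrum}
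\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic Mode Decomposition and related least-squares methods return a cloud of eigenvalues, only some of which survive as more data is added. Wormell's sampling pseudospectrum was designed to tell them apart. Its data-based version has been justified only at a single simple eigenvalue, and only for a fixed matrix size $N$ as the number of snapshots $M$ grows. We show that this test can reject a well-separated true eigenvalue with probability tending to one when $M=N^{3/2}$.

We repair it by multiplying each snapshot by a random complex number, and obtain a finite-sample certificate. For a given contour, the probability that the estimated pseudospectrum $M\hat P$ exceeds about $c$ all along it, while the numbers of true and computed eigenvalues inside differ, is at most about $4\sqrt c\,e^{-c}$. With a logarithmic threshold the certificate holds for all contours at once. It needs no spectral gap, resolvent bound, normality or diagonalisability. Under a moment condition on the snapshots it holds once $M\geq N\,\mathrm{polylog}\,N$. In the same regime $\hat P$ estimates the true sampling pseudospectrum uniformly, so the certificate succeeds wherever that is logarithmically large.
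\end{abstract}

Many methods for studying complex systems fit an $N\times N$ matrix to $M$ observations and read resonances or coherent patterns from its spectrum. Dynamic Mode Decomposition and its extension EDMD are the best known \cite{Schmid,Williams}. The fitted matrix is random and usually far from normal, so some of its eigenvalues approximate those of the infinite-data matrix and the others are noise. The user has one data set and must decide which are which.

Existing finite-data theory mostly bounds the error of the matrix in a fixed norm \cite{Philipp}, or treats eigenvalues of self-adjoint operators \cite{Kostic}. For a non-normal matrix, a norm bound locates eigenvalues only through the resolvent in that norm, which can be enormous even where the spectrum is stable under sampling. Residual methods \cite{ColbrookTownsend} address a different error, that of the finite dictionary. Eigenvalue confidence intervals are known for low-rank symmetric signals with independent noise entries \cite{ChengWeiChen}, and tests of matrix rank are known in fixed dimension \cite{ChenFang}.

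The closest work to ours is that of Wormell \cite{Wormell}, who compares the characteristic matrix with its own sampling variance in the best possible Hilbert norm. This defines a \emph{sampling pseudospectrum} $P(\lambda)$, with a cheaply computed estimator $\hat P(\lambda)$. Wormell proves that a symmetrised variant of the unknown $P$ controls eigenvalue counts, and bounds the limiting tail of $M\hat P(\lambda)$ at an eigenvalue of geometric multiplicity one when $N$ is fixed. Applications need more: that true and computed eigenvalues should be equally numerous inside any curve on which $M\hat P$ is large. This is put forward as an expectation in \cite[Section~4]{Wormell}, and is then used with $N=151$ and $M=10^4$, where there are fewer snapshots than matrix entries.

In that regime there is an obstruction. Sample eigenvalues can have a bias of order $N/M$, which exceeds their standard deviation when $M\ll N^2$. In Section~\ref{s:Bias} we give an EDMD problem with a diagonal infinite-data matrix in which $M\hat P$ is at least of order $\sqrt N$ at a simple true eigenvalue.

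In this paper we remove the obstruction and prove the counting statement. We multiply the snapshots by independent complex weights with $\bE w=1$ and $\bE w^j=0$ for all $j\geq2$, and compute eigenvalues and $\hat P$ from the reweighted data. For any fixed region $F$ we then have, up to small corrections (Theorem~\ref{t:Fixed}),
\[ \bP\big(M\hat P>c \text{ on }\partial F,\text{ but the eigenvalue count in $F$ is wrong}\big)\leq 4\sqrt c\,e^{-c}. \]
This bound depends on neither the dimension, the contour nor the matrix, and its exponent is optimal. With a logarithmic threshold it holds for all regions simultaneously, including those drawn after looking at the data (Theorem~\ref{t:All}). We also show that $\hat P$ approximates $P$ to small relative error wherever $MP$ is well above this threshold (Theorem~\ref{t:Consistent}). All three results need only about $N\,\mathrm{polylog}\,N$ snapshots. For EDMD this is optimal up to logarithms, as the least-squares problem is singular when $M<N$.

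Two earlier ideas lie behind the construction. Stefanski \cite{Stefanski} removed the bias of an entire function of a Gaussian mean by adding imaginary noise, and \cite{Woolsey} partly extends this to other errors with known moments. Our weights do the same job for an unknown distribution. They are a randomised form of the $U$-statistic corrections of \cite{ZhouLiZhang,ChangKuchibhotla}, which apply to smooth functionals with bounded derivatives. Secondly, Klartag \cite{Klartag} used holomorphic martingales to prove that a complex Gaussian vector is stochastically no further from a complex hypersurface through its mean than from a hyperplane. Theorem~\ref{t:Fixed} can be seen as a counterpart for eigenvalue counts, with non-Gaussian data too scarce to estimate the covariance matrix of the entries.

Section~\ref{s:Setup} sets up the problem and Section~\ref{s:Idea} explains the mechanism. The certificates are stated in Section~\ref{s:Certificates} and the accuracy of $\hat P$ in Section~\ref{s:Accuracy}. Section~\ref{s:Computing} covers computation and data from a single trajectory. We then give three examples (Sections~\ref{s:Bias}--\ref{s:Poly}) and discuss what remains open (Section~\ref{s:Conclusion}). The main proofs are in the appendices.

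\section{Problem setup and notation}\label{s:Setup}

\subsection{Abstract formulation}

We work in the framework of \cite{Wormell}. Samples $\omega_1,\ldots,\omega_M$ are drawn independently from a probability measure $\mu$. Each sample gives a \emph{snapshot characteristic matrix} $C_{\lambda,\omega}\in\C^{N\times N}$, where $\lambda$ ranges over a compact set $E\subset\{|\lambda|\leq R\}$, $R\geq1$. We assume that $C_{\lambda,\omega}$ is analytic in $\lambda$ on $\interior E$, and that in operator norm
\[ \|C_{\lambda,\omega}\|\leq B,\qquad \|C_{\lambda,\omega}-C_{\lambda',\omega}\|\leq B|\lambda-\lambda'|. \]
The true characteristic matrix and spectrum are
\[ C_\lambda=\bE[C_{\lambda,\omega}],\qquad \Sigma=\{\lambda\in E:\det C_\lambda=0\}. \]
We write $\#(\Sigma,F)$ for the number of zeros of $\det C_\lambda$ in $F$, with multiplicity.

For $Q\succeq0$ we put $\|v\|_Q^2=v^*Qv$. For linear operators on Hermitian matrices, $\V\preceq\V'$ means that $\V[Q]\preceq\V'[Q]$ for all $Q\succeq0$. It suffices to check this for $Q$ of rank one.

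\subsection{Complex weights}

Let $w_1,\ldots,w_M$ be independent of each other and of the data, and distributed as
\[ w=2e^{i\theta},\qquad \theta \text{ having density } \frac{1+\cos\theta}{2\pi}\text{ on }[-\pi,\pi]. \]
Reading off the Fourier coefficients of the density gives
\begin{equation}\label{eq:Weights} \bE w=1,\qquad \bE w^j=0\quad(j\geq2),\qquad |w|^2=4. \end{equation}
Our sample characteristic matrix and sample spectrum are
\[ \hat C_\lambda=\frac1M\sum_{m=1}^M w_mC_{\lambda,\omega_m},\qquad \hat\Sigma=\{\lambda\in E:\det\hat C_\lambda=0\}. \]
Fix a tolerance $0<\eta\leq B$, which can be thought of as round-off error. Define
\begin{align*}
\V_\lambda[Q]&=4\,\bE[C_{\lambda,\omega}^*QC_{\lambda,\omega}]+\eta^2(\tr Q)I,&
P(\lambda)&=\sup_{Q\succ0}\inf_{v\neq0}\frac{\|C_\lambda v\|_Q^2}{v^*\V_\lambda[Q]v},\\
\hat\V_\lambda[Q]&=\frac4M\sum_{m=1}^M C_{\lambda,\omega_m}^*QC_{\lambda,\omega_m}+\eta^2(\tr Q)I,&
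\hat P(\lambda)&=\sup_{Q\succ0}\inf_{v\neq0}\frac{\|\hat C_\lambda v\|_Q^2}{v^*\hat\V_\lambda[Q]v}.
\end{align*}
These are Wormell's quantities for the reweighted snapshots, except that we add the $\eta$ term and do not centre the variance. If $P_0$ is the original sampling pseudospectrum, then for $\eta=0$ one has $1/P=4(1+1/P_0)$. By the Cauchy--Schwarz inequality, $P,\hat P\leq1$.

\subsection{Koopman context}

In EDMD, a sample is a state $X$ together with its successor $Y$. Given a dictionary of observables $\psib$ with values in $\C^N$, one takes
\[ C_{\lambda,\omega}=\psib(X)\big(\bar\lambda\psib(X)-\psib(Y)\big)^*. \]
Then $\Sigma$ is the spectrum in $E$ of the infinite-data Koopman matrix $K=\bE[\psib(X)\psib(X)^*]^{-1}\bE[\psib(X)\psib(Y)^*]$. The set $\hat\Sigma$ is the output of EDMD with quadrature weights $w_m/M$. As in \cite{Wormell}, ``true'' refers to $K$, and we do not study the error due to the finite dictionary.

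\subsection{Assumptions on the snapshots}

Fix any number
\[ L\geq\log(3NMRB/\eta). \]
The parameters $R,B,\eta$ enter our bounds only through $L$. Some condition on the snapshots is needed, since an event too rare to be observed can move a mean \cite{BahadurSavage}. For $H\in\C^{N\times N}$, let
\[ \sigma_\lambda(H)^2=4\,\bE|\tr HC_{\lambda,\omega}|^2+\eta^2\|H\|_{\rm Frob}^2. \]

\begin{assumption}\label{as:Moments}
One of the following holds for all $\lambda\in E$.
\begin{enumerate}[(a)]
\item For some $\Theta\geq N$, almost surely $|\tr HC_{\lambda,\omega}|^2\leq\Theta\,\sigma_\lambda(H)^2$ for all $H$.
\item For some $\kappa\geq1$, $\|\tr HC_{\lambda,\omega}\|_{L^{8L}(\mu)}\leq\kappa\,\sigma_\lambda(H)$ for all $H$ of rank one. In this case we put $\Theta=\kappa^4N$.
\end{enumerate}
\end{assumption}

Condition (a) suits fine dictionaries on a low-dimensional phase space (Section~\ref{s:Expanding}). Condition (b) suits high-dimensional systems (Section~\ref{s:Poly}). Note that (a) always holds with $\Theta=NB^2/\eta^2$, so it can be enforced at the price of a larger $\eta$.

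\begin{assumption}\label{as:Size}
For some $\eps\in(0,1)$, $M\geq c_0\,\eps^{-6}L^2\,\Theta$, where $c_0$ is a sufficiently large universal constant.
\end{assumption}

Neither assumption involves the eigenvalues, eigenvectors or resolvent of $C_\lambda$.

\section{Basic idea}\label{s:Idea}

\subsection{The margin of a matrix}

Let $\W[Q]=\sum_iV_i^*QV_i$ be positive definite for every nonzero $Q\succeq0$, and let $\W^*[W]=\sum_iV_iWV_i^*$ be its adjoint. Define the \emph{margin} of a matrix $A$ as
\[ r(A,\W)=\sup\{r\geq0: A^*QA\succeq r^2\W[Q]\text{ for some }Q\succ0\}. \]
With $\W_\lambda=\V_\lambda/M$ and $\hat\W_\lambda=\hat\V_\lambda/M$, we have
\[ \sqrt{MP(\lambda)}=r(C_\lambda,\W_\lambda),\qquad \sqrt{M\hat P(\lambda)}=r(\hat C_\lambda,\hat\W_\lambda). \]
We say that a matrix $D$ has \emph{size at most $d$} relative to $\W$ if $D^*QD\preceq d^2\W[Q]$ for all $Q\succeq0$. Relative to $\W_\lambda$ or $\hat\W_\lambda$, any $D$ has size at most $\sqrt M\|D\|/\eta$.

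Part (i) of the next lemma is due to Wormell \cite[Section~5]{Wormell}.

\begin{lemma}\label{l:Margin}
Let $r=r(A,\W)$.
\begin{enumerate}[(i)]
\item We have $r=0$ exactly when $A$ is singular. Otherwise $r^{-2}$ is the spectral radius of $\cS[Q]=A^{-*}\W[Q]A^{-1}$, and $\cS[Q_*]=r^{-2}Q_*$ for some $Q_*\succ0$.
\item The margin $r$ is the least number such that $AWA^*\preceq r^2\W^*[W]$ for some nonzero $W\succeq0$.
\item If $D$ has size at most $d$, then $|r(A+D,\W)-r|\leq d$.
\item If $\W\preceq a^2\W'$, then $r(A,\W')\leq ar$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $A^*QA\succeq r_1^2\W[Q]$ and $AWA^*\preceq r_2^2\W^*[W]$. Pairing the first inequality with $W$ and the second with $Q$ gives $r_1\leq r_2$. If $Av=0$ with $v\ne0$, we can take $W=vv^*$ and $r_2=0$. If $A$ is invertible, the operators $\cS$ and $W\mapsto A^{-1}\W^*[W]A^{-*}$ have the same spectral radius $\rho>0$. By the Perron--Frobenius theorem for cones \cite{Berman}, both have positive semi-definite eigenmatrices with eigenvalue $\rho$. The first of these is positive definite by the hypothesis on $\W$, and together they achieve $r_1=r_2=\rho^{-1/2}$. This proves (i) and (ii). Part (iii) is the triangle inequality for $\|\cdot\|_Q$, and (iv) is immediate.
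\end{proof}

\subsection{A holomorphic martingale}

We join the true matrix to the sample by revealing one snapshot at a time:
\begin{equation}\label{eq:Path} A_{t,\lambda}=C_\lambda+\frac1M\sum_{m\leq t}w_m(C_{\lambda,\omega_m}-C_\lambda),\qquad t=0,\ldots,M. \end{equation}
Then $A_{0,\lambda}=C_\lambda$, and $A_{M,\lambda}$ is nearly a multiple of $\hat C_\lambda$. Consider a holomorphic function of $A_t$, and expand its increment in a Taylor series. By \eqref{eq:Weights}, every term of order two or more has mean zero. So does the linear term, because the snapshot has been centred. Thus holomorphic functions of $A_t$ are local martingales, whatever the distribution of the data.

If the eigenvalue count in $F$ changes along this path, then at some moment the matrix is singular at a point of $\partial F$. For the certificate to be issued wrongly, the smallest margin on $\partial F$ must then climb from $0$ to $\sqrt c$. We construct a close approximation of the margin which, at any given matrix, is touched from above by the modulus of a holomorphic function. That function has increments of variance at most about $1/M$. The margin therefore climbs no faster than the modulus of a planar Brownian motion in unit time, which reaches $\sqrt c$ with probability roughly $e^{-c}$.

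This parallels Oka's lemma, that $-\log$ of the distance to a complex hypersurface is plurisubharmonic. Since only an upper bound is needed, at each step we may look at the single point of $\partial F$ where the margin is smallest. This is why neither the dimension nor the length of the contour appears in the bound.

\section{Rigorous location of true eigenvalues}\label{s:Certificates}

Our first result concerns a region chosen in advance. It is proved in Appendix~\ref{a:Certificates}.

\begin{theorem}\label{t:Fixed}
Suppose Assumptions~\ref{as:Moments} and~\ref{as:Size} hold. Let $F\subset\interior E$ be a non-empty compact set, and let $1\leq c\leq4L$. Then the event that
\[ M\hat P(\lambda)>(1+\eps)c\quad\text{for all }\lambda\in\partial F, \]
while either $\Sigma$ meets $\partial F$ or $\#(\Sigma,F)\neq\#(\hat\Sigma,F)$, has probability at most
\[ 4\sqrt c\,e^{-c}+e^{-L}. \]
\end{theorem}

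For example, $c=5.3$ makes the first term less than $0.05$ in every dimension. Taking $F=\{\lambda\}$ gives a test of the hypothesis $\lambda\in\Sigma$ that is valid for any multiplicity and Jordan structure.

The exponent cannot be improved. Take $N=1$ and $C_{\lambda,\omega}=\lambda-\xi$, with $\xi$ a random sign. By the central limit theorem, $M\hat P(0)$ converges to $4/(4+\eta^2)$ times a standard exponential variable.

In practice one first plots $\hat P$ and then draws contours around the islands that appear. The next theorem, also proved in Appendix~\ref{a:Certificates}, allows this.

\begin{theorem}\label{t:All}
Suppose Assumptions~\ref{as:Moments} and~\ref{as:Size} hold, and let
\[ \hat\Sigma_*=\{\lambda\in E: M\hat P(\lambda)\leq4(1+\eps)L\}. \]
With probability at least $1-e^{-L}$, both of the following are true:
\begin{itemize}
\item $\Sigma\subseteq\hat\Sigma_*$;
\item $\#(\Sigma,F)=\#(\hat\Sigma,F)$ for every compact $F\subset\interior E$ whose boundary does not meet $\hat\Sigma_*$.
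\end{itemize}
\end{theorem}

Thus one computable set contains all the true eigenvalues, and each of its isolated islands contains exactly as many true eigenvalues as computed ones. A logarithmic threshold is unavoidable here. In a direct sum of $N$ independent scalar examples with distinct eigenvalues, the values of $M\hat P$ on $\Sigma$ converge to $N$ independent exponential variables.

\section{Accuracy of the estimator}\label{s:Accuracy}

A certificate is useful only if it is issued when it should be. The following result, proved in Appendix~\ref{a:Consistent}, shows that this one is.

\begin{theorem}\label{t:Consistent}
Suppose Assumptions~\ref{as:Moments} and~\ref{as:Size} hold. There is a universal constant $c_1$ such that, with probability at least $1-e^{-L}$,
\[ \Big|\sqrt{M\hat P(\lambda)}-\sqrt{MP(\lambda)}\Big|\leq\eps\sqrt{MP(\lambda)}+\frac{c_1\sqrt L}{\eps}\qquad\text{for all }\lambda\in E. \]
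\end{theorem}

Taking $\eps=\frac12$, we see that with high probability Theorem~\ref{t:All} certifies every contour on which $MP$ exceeds a universal multiple of $L$. For the reweighted data, it is therefore $P$ itself that controls eigenvalue counts, with no need for the symmetrisation used in \cite[Section~3]{Wormell}. The theorem does not come from accurate estimation of the operator $\V_\lambda$. Under condition (b) it applies with far fewer snapshots than matrix entries.

\section{Computing $\hat P(\lambda)$ from data}\label{s:Computing}

\subsection{Power method}

By Lemma~\ref{l:Margin}, $1/\hat P(\lambda)$ is the leading eigenvalue of $Q\mapsto\hat C_\lambda^{-*}\hat\V_\lambda[Q]\hat C_\lambda^{-1}$, so the power method of \cite[Section~5]{Wormell} applies. For rank-one snapshots an iteration costs $O(MN^2+N^3)$ operations. Every iterate $Q$ gives a lower bound on $\hat P(\lambda)$, so stopping early cannot invalidate a certificate.

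\subsection{Sampling along a trajectory}

Trajectories can be used after logarithmic thinning. Write $d_{\rm W}$ for the $1$-Wasserstein distance.

\begin{proposition}\label{p:Trajectory}
Let $\omega_1,\ldots,\omega_M$, read forwards or backwards, be every $\ell$th state of a stationary Markov chain on a Polish metric space, with kernel $p$ and law $\mu$. Suppose that each map $\omega\mapsto C_{\lambda,\omega}$ is $b$-Lipschitz, and that
\[ b\int d_{\rm W}(p^\ell(\omega,\cdot),\mu)\,\mathrm d\mu(\omega)\leq\eta e^{-3L}. \]
Then Theorems~\ref{t:Fixed}, \ref{t:All} and~\ref{t:Consistent} hold with $2e^{-L}$ in place of $e^{-L}$.
\end{proposition}

\begin{proof}
We use the coupling of \cite{DedeckerPrieur}. Put $\omega_1'=\omega_1$. Given the past, draw $\omega'_{m+1}$ from an optimal coupling of $\omega_{m+1}\sim p^\ell(\omega_m,\cdot)$ with $\mu$. The $\omega'_m$ are independent with law $\mu$. By Markov's inequality, outside an event of probability $M^2e^{-3L}\leq e^{-L}$ we have $\|C_{\lambda,\omega_m}-C_{\lambda,\omega'_m}\|\leq\eta/M$ for all $m$ and $\lambda$.

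By Lemma~\ref{l:Move} below, the two samples then give values of $\sqrt{M\hat P}$ that differ by $O(\eps)$, and sample matrices whose difference has size $O(\eps)$. For small $\eps$, the segment between these matrices is invertible wherever $M\hat P\geq1$. Hence they have the same counts inside any certified contour. Apply the theorems to the $\omega'_m$ with a small multiple of $\eps$, enlarging $c_0$ and $c_1$.
\end{proof}

\section{Example 1: failure without weights}\label{s:Bias}

Let $\hat P_0$ be the estimator of \cite{Wormell} for independent samples. It uses the unweighted mean of the snapshots and their centred empirical variance.

\begin{proposition}\label{p:Bias}
For each even $n$ there is an EDMD problem with $N=n+1$ and $K=\diag(\frac12,0,\ldots,0)$, satisfying Assumption~\ref{as:Moments}(a) with $\Theta=N$, such that for $M=\lceil n^{3/2}\rceil$,
\[ \bP\big(M\hat P_0(\tfrac12)\geq\sqrt n/700\big)\xrightarrow{n\to\infty}1. \]
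\end{proposition}

\begin{proof}
The states are pairs $(j,x)$ with $j\in\{0,\ldots,n\}$ and $x=\pm1$. The dynamics is $(j,x)\mapsto(0,b_jx)$, where $b_j=1$ for $j\leq n/2$ and $b_j=-1$ otherwise. We sample $x$ uniformly. Independently, we sample $j\geq1$ with probability $3/(2n)$ if $j\leq n/2$ and $1/(2n)$ otherwise. The dictionary is $(x,\one_{j=1},\ldots,\one_{j=n})$, which gives the stated $K$. Every sampled state has probability at least $1/(4n)$, so condition (a) holds.

At $\lambda=\frac12$ the $m$th snapshot is $u_mv_m^T$, with $u_m=(x_m,e_{j_m})$, $v_m=(a_{j_m}x_m,\frac12e_{j_m})$ and $a_j=\frac12-b_j$. Let $n_j$ be the number of samples with label $j$, and $\bar x_j$ the mean of their signs. Let $S=\sum_m u_mv_m^T$. Taking a Schur complement,
\[ H_{mm'}:=v_m^TS^{-1}u_{m'}=\frac{\one_{j_m=j_{m'}}}{n_{j_m}}+\frac{a_{j_m}(x_m-\bar x_{j_m})(x_{m'}-\bar x_{j_{m'}})}{s},\qquad s=\sum_ja_jn_j-\sum_ja_jn_j\bar x_j^2. \]
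With probability tending to one, all $n_j\geq\sqrt n/4$. The first sum in $s$ is a sum of $M$ independent, bounded, centred variables, so it is $O_\bP(n^{3/4})$. Given the labels, the variables $n_j\bar x_j^2$ are independent with mean $1$ and variance at most $2$. The second sum is therefore $n/2+O_\bP(\sqrt n)$. So $|s|\geq n/3$ with probability tending to one.

Removing the centring increases the variance operator. Hence $1/(M\hat P_0)$ is at most the spectral radius of $Q\mapsto\sum_m(u_m^TQu_m)\,S^{-T}v_mv_m^TS^{-1}$. This operator factors through the numbers $u_m^TQu_m$, so it has the same spectral radius as the matrix $(H_{mm'}^2)$. The row sums of that matrix are at most $2/\min_jn_j+72M/s^2$, which is less than $700/\sqrt n$ for large $n$.
\end{proof}

With $\eta=1/M$ and fixed $R$ and $\eps$, Assumption~\ref{as:Size} holds here for large $n$, so all our theorems apply to the reweighted data. The weights are therefore more than a device of proof.

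\section{Example 2: expanding maps from one orbit}\label{s:Expanding}

Let $f$ be a real-analytic expanding map of the circle, and let $\mu$ be its absolutely continuous invariant measure, whose density is bounded below. Take the Fourier dictionary $e^{ijx}$, $|j|\leq(N-1)/2$, as in the example of \cite[Section~8]{Wormell}. Here $B$ is of order $RN$, and implicit constants may depend on $f$.

If $\|H\|_{\rm Frob}=1$, the function $u(x)=\tr HC_{\lambda,x}$ extends analytically to a fixed strip, where it is bounded by $Re^{O(N)}$. It is therefore uniformly within $\eta$ of a trigonometric polynomial $q$ of degree $d=O(N+L)$. Since $\|q\|_\infty^2\leq(2d+1)\|q\|_{L^2}^2$, condition (a) holds with $\Theta=O(N+L)$.

Read backwards, an orbit started from $\mu$ is a Markov chain whose transition operator is the normalised transfer operator. This has a spectral gap on Lipschitz functions \cite{Baladi}, so Proposition~\ref{p:Trajectory} applies with $\ell=O(L)$. Taking $\eta=1/M$ and fixing $R$ and $\eps$, the certificates are valid for a single orbit of length $O(N\log^3N)$. This is so even if $K$ is extremely far from normal.

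\section{Example 3: polynomial dictionaries in high dimension}\label{s:Poly}

Let the state $X$ and a noise variable $\xi$ be independent and uniform on convex bodies of any dimension. Let $Y$ be a polynomial function of $(X,\xi)$, and let the dictionary consist of polynomials. Then $\tr HC_{\lambda,\omega}$ is a polynomial in $(X,\xi)$, of degree at most $d$, say.

For a log-concave measure and $q\geq2$, such polynomials satisfy $\|u\|_{L^q}\leq O(q)^d\|u\|_{L^2}$ with a universal constant \cite{CarberyWright}. Thus condition (b) holds with $\kappa=O(L)^d$. For fixed $d$ and $\eps$, it is enough to have of order $NL^{4d+2}$ snapshots.

\section{Conclusion}\label{s:Conclusion}

After a random complex reweighting, the estimated sampling pseudospectrum is a finite-sample certificate for the location and number of true eigenvalues. It holds for arbitrarily non-normal problems, with nearly the minimal amount of data, and it costs no more to compute than the unweighted estimator.

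The results have limits. The thresholds are explicit, but we have not optimised $c_0$ or the powers of $L$ and $\eps$, and we report no numerical experiments. The weights multiply the second moment of the snapshots by four, which roughly doubles the error in a well-conditioned eigenvalue. It would be useful to know how much of this can be recovered by repeating the reweighting. For trajectories we lose a logarithmic factor to thinning, and a version using every snapshot with the Birkhoff variance remains open. So does the corresponding statement for eigenvectors.

\appendix

\section{Estimates on the sample}\label{a:Sample}

In the appendices, constants in $O(\cdot)$ are universal. We assume that $\eps$ is smaller than a suitable universal constant, and prove the theorems with $O(\eps)$ in place of $\eps$. The stated versions follow by enlarging $c_0$ and $c_1$. Since $c_0$ is large, so are $M$ and $L$. We use freely that $N,M\leq e^L$ and $5B^2/\eta^2\leq e^{2L}$. Put
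\[ \tau^2=128\,\Theta/M,\qquad\text{so that}\qquad\tau\leq\frac{\eps^3}{100L}. \]
All choices of minimisers and eigenmatrices below can be made measurably.

Write $\sigma_\lambda(x,y)^2=y^*\V_\lambda[xx^*]y=\sigma_\lambda(yx^*)^2$, and define $\hat\sigma_\lambda(x,y)$ likewise from $\hat\V_\lambda$. Both are at least $\eta|x||y|$.

\begin{lemma}\label{l:Move}
Suppose every snapshot is changed by at most $\eps\eta/\sqrt M$ in norm. Then $C_\lambda$, $\hat C_\lambda$ and $A_{t,\lambda}$ change by matrices of size $O(\eps)$, the quantities $\sigma_\lambda(x,y)$ and $\hat\sigma_\lambda(x,y)$ change by factors $1+O(\eps/\sqrt M)$, and $\sqrt{MP}$ and $\sqrt{M\hat P}$ change by $O(\eps)$.
\end{lemma}

\begin{proof}
The first two claims follow from the triangle inequality. The third follows from them by Lemma~\ref{l:Margin}(iii) and (iv), since $P,\hat P\leq1$.
\end{proof}

Let $h=\eps\eta/(B\sqrt M)$, and let $\Lambda\subseteq E$ be an $h$-net with $|\Lambda|\leq(3R/h)^2\leq e^{2L}$. We write $\lambda'$ for a point of $\Lambda$ nearest to $\lambda$. Lemma~\ref{l:Move} applies to the replacement of $\lambda$ by $\lambda'$.

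\begin{lemma}\label{l:One}
Fix $\lambda$ and $Q\succeq0$, and let $D=\frac2M(C_{\lambda,\omega}-C_\lambda)$. Then $\bE D=0$ and $\bE[D^*QD]\preceq\W_\lambda[Q]/M$. With probability at least $1-e^{-8L}$,
\[ C_{\lambda,\omega}^*QC_{\lambda,\omega}\preceq e^2\Theta\,\V_\lambda[Q],\qquad\text{and hence}\qquad D^*QD\preceq\tau^2\W_\lambda[Q]. \]
With probability at least $1-e^{-8L}$, we also have $DQD^*\preceq\tau^2\W_\lambda^*[Q]$.
\end{lemma}

\begin{proof}
The moment statements are immediate. Under (a), the first inequality holds almost surely for rank-one $Q$, and so for all $Q$. Under (b), we may take $Q\neq0$. Put $V=\V_\lambda[Q]$, $x_i=Q^{1/2}e_i$ and $y_j=V^{-1/2}e_j$. Then
\[ \|Q^{1/2}C_{\lambda,\omega}V^{-1/2}\|_{\rm Frob}^2=\sum_{i,j}|x_i^*C_{\lambda,\omega}y_j|^2,\qquad\sum_{i,j}\sigma_\lambda(x_i,y_j)^2=N. \]
By Minkowski's inequality, the first sum has $L^{4L}$ norm at most $\kappa^2N\leq\Theta$, and Markov's inequality gives the claim. The bound for $D$ follows because $C_\lambda^*QC_\lambda\preceq\frac14\V_\lambda[Q]$. The last statement is the same argument applied to the adjoint snapshots, which also satisfy Assumption~\ref{as:Moments}.
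\end{proof}

Let $\bar w=\frac1M\sum_mw_m$ and $\tilde C_\lambda=A_{M,\lambda}-C_\lambda$. Then
\begin{equation}\label{eq:LastLeg} \hat C_\lambda=\bar wA_{M,\lambda}+(1-\bar w)\tilde C_\lambda. \end{equation}

\begin{lemma}\label{l:Regular}
With probability at least $1-e^{-2L}$, we have $\bar w=1+O(\sqrt{L/M})$ and, for all $\lambda\in E$,
\[ \hat\V_\lambda\succeq(1-O(\eps))\V_\lambda,\qquad (1-\bar w)\tilde C_\lambda\text{ has size $O(\eps)$ relative to }\hat\W_\lambda. \]
\end{lemma}

\begin{proof}
The first claim is Hoeffding's inequality. For the others it suffices to prove, for unit vectors $x,y$, that
\begin{equation}\label{eq:Uniform} \hat\sigma_\lambda(x,y)^2\geq(1-\eps)\sigma_\lambda(x,y)^2,\qquad|x^*\tilde C_\lambda y|=O(\eps/\sqrt L)\,\hat\sigma_\lambda(x,y). \end{equation}
We may restrict $\lambda$ to $\Lambda$ and $(x,y)$ to a fixed $h$-net of at most $e^{4NL}$ pairs, since doing so changes $\sigma$, $\hat\sigma$ and $x^*\tilde Cy$ by only $O(\eps\eta/\sqrt M)$.

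Consider the first bound in \eqref{eq:Uniform}. Under (a), let $z\in\C^{N^2}$ list the entries of $C_{\lambda,\omega}$. The matrix $4zz^*+\eta^2I$ is at most $5\Theta$ times its mean. By the matrix Chernoff bound \cite[Theorem~1.1]{Tropp}, its sample mean is at least $1-\eps$ times its mean, except with probability $N^2e^{-\eps^2M/(10\Theta)}$.

Under (b), the variable $\xi=4|x^*C_{\lambda,\omega}y|^2+\eta^2\geq0$ has mean $\sigma^2$, and $\bE\xi^2\leq25\kappa^4\sigma^4$. A mean of $M$ independent copies of a non-negative variable $\xi$ falls below $(1-\eps)\bE\xi$ with probability at most $\exp(-\eps^2M(\bE\xi)^2/(2\bE\xi^2))$ \cite{Maurer}. Here this is at most $e^{-\eps^2M/(50\kappa^4)}$. In both cases Assumption~\ref{as:Size} makes the union bound smaller than $e^{-3L}$.

For the second bound we use a standard self-normalisation (compare \cite{Delyon}). Let $\xi_m$ be plus or minus the real or imaginary part of $w_mx^*(C_{\lambda,\omega_m}-C_\lambda)y$. It is centred, with $\bE\xi_m^2\leq\sigma^2$ and $\frac1M\sum_m\xi_m^2\leq2\hat\sigma^2+2\sigma^2$. The inequality $e^{u-u^2}\leq1+u+u^2$, valid for all real $u$, gives $\bE e^{t\xi_m-t^2\xi_m^2}\leq e^{t^2\sigma^2}$. Take $\delta=\eps/\sqrt L$ and $t=\delta/\gamma$, where $\gamma>0$. Except with probability $e^{-M\delta^2}$,
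\[ \frac1M\sum_m\xi_m\leq\frac\delta\gamma(2\hat\sigma^2+3\sigma^2)+\delta\gamma. \]
Since $M\delta^2\geq c_0NL$, we can take a union bound over the nets and over the $O(L)$ values $\gamma=2^i\eta\in[\eta,6B]$. One of these values lies in $[\hat\sigma,2\hat\sigma]$. As $\sigma\leq2\hat\sigma$ by the first bound, this choice proves the second.
\end{proof}

Write $r_t(\lambda)=r(A_{t,\lambda},\W_\lambda)$. On the event of Lemma~\ref{l:Regular}, equation \eqref{eq:LastLeg} and Lemmas~\ref{l:Margin} and~\ref{l:Move} give
\begin{equation}\label{eq:HatVsPath} \sqrt{M\hat P(\lambda)}\leq(1+O(\eps))\,r_M(\lambda')+O(\eps)\qquad\text{for all }\lambda\in E. \end{equation}

\section{The one-step inequality}\label{a:Step}

This appendix contains the main estimate. We fix $\lambda$ and omit it from the notation. The margin is not a smooth function of the matrix, so we first approximate it using norms of holomorphic functions. The starting point is the usual expression for the spectral radius of a completely positive map as a growth rate of words (see, for example, \cite{Pascoe}).

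\subsection{An approximate margin}

Write $\W[Q]=\sum_iV_i^*QV_i$ as a finite sum. For invertible $A$, with $G=A^{-1}$, consider the family of matrices
\[ U_n(A)=\frac{\eta}{\sqrt M}\big(GV_{i_1}GV_{i_2}\cdots V_{i_{n-1}}G\big)_{i_1,\ldots,i_{n-1}}. \]
We regard it as one vector in a Hilbert space, using the Frobenius inner product. It depends holomorphically on $A$. With $\cS[Q]=G^*\W[Q]G$, its squared norm is
\[ \Phi_n(A)=\tr Q_n,\qquad Q_1=\frac{\eta^2}MG^*G,\quad Q_{n+1}=\cS[Q_n]. \]

Let $r=r(A,\W)$, and normalise the matrix $Q_*$ of Lemma~\ref{l:Margin} to have trace one. Then $\eta^2I\preceq M\W[Q_*]\preceq5B^2I$. Since $\cS[Q_*]=r^{-2}Q_*$, we obtain
\begin{equation}\label{eq:Sandwich} e^{-2L}r^{-2}Q_*\preceq Q_1\preceq r^{-2}Q_*,\qquad\text{and so}\qquad e^{-2L}r^{-2n}\leq\Phi_n\leq r^{-2n}. \end{equation}
Let $k_0=\lceil2L/\eps\rceil$, and define
\[ \varrho(A)=\min_{k\geq k_0}\big(e^{4L}\Phi_k(A)\big)^{-1/(2k)}, \]
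with $\varrho(A)=0$ for singular $A$. By \eqref{eq:Sandwich}, the $k$th term lies between $re^{-2L/k}$ and $re^{-L/k}$. The minimum is therefore attained at some $k\leq2k_0$, and
\begin{equation}\label{eq:Proxy} e^{-\eps}r\leq\varrho\leq r. \end{equation}
The reason for taking a minimum is that, at a minimising $k$,
\begin{equation}\label{eq:Ratio} \Phi_{k+j}\leq\varrho^{-2j}\Phi_k\qquad\text{for all }j\geq0. \end{equation}

\subsection{Adding one snapshot}

An increment of \eqref{eq:Path} is $\zeta D$, where $\zeta=w/2$ has modulus one and $D$ is as in Lemma~\ref{l:One}. Let $I_0(z)=\frac1\pi\int_0^\pi e^{z\cos\theta}\,\mathrm d\theta$ be the modified Bessel function. For $1\leq s\leq2\sqrt L$, define the non-decreasing function
\[ g(x)=I_0\big(2s(x-\eps)_+\big). \]

\begin{proposition}\label{p:Step}
For every matrix $A$ there is an event $\cG$, depending only on $\omega$, with $\bP(\cG^c)\leq e^{-7L}$ and
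\[ \bE\big[\one_\cG\,g(\varrho(A+\zeta D))\big]\leq\Big(1+\frac{(1+O(\eps))s^2}M\Big)g(\varrho(A)). \]
\end{proposition}

\begin{proof}
Write $\varrho=\varrho(A)$ and $r=r(A,\W)$.

\emph{Step 1: small margin.} Suppose $\varrho<\eps/4$, so that $r\leq\eps/2$. Take a nonzero $W\succeq0$ with $AWA^*\preceq r^2\W^*[W]$, and let $\cG$ be the event $DWD^*\preceq\tau^2\W^*[W]$. On $\cG$, the triangle inequality gives
\[ (A+\zeta D)W(A+\zeta D)^*\preceq(r+\tau)^2\W^*[W]. \]
By Lemma~\ref{l:Margin}(ii), the new margin is at most $r+\tau\leq\eps$. Thus $g(\varrho(A+\zeta D))=1$, and we are done.

From now on $\varrho\geq\eps/4$. Let $k\leq2k_0$ be a minimiser for $A$, and put $\beta=k\tau/\varrho\leq\eps/4$.

\emph{Step 2: Taylor coefficients.} Let $\cD[Q]=G^*D^*QDG$. Let $\cG$ be the event that $\cD[Q]\preceq\tau^2\cS[Q]$ for $Q=Q_*$ and for $Q=Q_1,\ldots,Q_{3k_0}$. By Lemma~\ref{l:One}, $\bP(\cG^c)\leq(3k_0+1)e^{-8L}\leq e^{-7L}$.

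On $\cG$ we have $\|DG\|_{Q_*}\leq\tau/r<1$. For $|\zeta|\leq1$, the matrix $A+\zeta D$ is therefore invertible, with a convergent Neumann series. Insert this series into each of the $k$ inverses in $U_k$. The coefficient of $(-\zeta)^j$ in $U_k(A+\zeta D)$ is then a sum of $\binom{k+j-1}{j}\leq k^j$ vectors. The squared norm of each such vector has the form
\[ Z=\tr\cS_{k+j-1}\cdots\cS_1[Q_1], \]
where $j$ of the operators $\cS_i$ equal $\cD$ and the others equal $\cS$. All these operators preserve the order $\preceq$.

Suppose first that $j<2L$. On $\cG$ we replace the occurrences of $\cD$ by $\tau^2\cS$, in the order in which they are applied. At each replacement the argument is a multiple of some $Q_n$ with $n\leq3k_0$, so this gives an upper bound. Alternatively, we can replace all but the last occurrence, drop the indicator of $\cG$, and use $\bE\cD\preceq\cS/M$. With \eqref{eq:Ratio}, the two procedures give
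\begin{equation}\label{eq:Words} \one_\cG Z\leq\Phi_k\Big(\frac\tau\varrho\Big)^{2j},\qquad\bE[\one_\cG Z]\leq\frac{\Phi_k}{M\varrho^2}\Big(\frac\tau\varrho\Big)^{2(j-1)}. \end{equation}
If $j\geq2L$, we first replace $Q_1$ by $r^{-2}Q_*$ and then argue in the same way. By \eqref{eq:Sandwich} and $\varrho\leq r$, this gives \eqref{eq:Words} with an extra factor $e^{2L}\leq4^{j-1}$.

Now define the scalar holomorphic function
\[ \phi(\zeta)=\frac{\langle U_k(A),U_k(A+\zeta D)\rangle}{\Phi_k(A)}=1+\sum_{j\geq1}\phi_j\zeta^j, \]
the inner product being linear in its second argument. We have shown that
\begin{equation}\label{eq:Coefficients} \one_\cG|\phi_j|\leq\beta(2\beta)^{j-1},\qquad\|\one_\cG\phi_j\|_{L^2(\mu)}\leq\frac k{\varrho\sqrt M}(2\beta)^{j-1}. \end{equation}
The coefficient $\phi_1$ is linear in $D$, so it is defined off $\cG$ too. It has mean zero, and its $L^2$ bound holds without the indicator.

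\emph{Step 3: a holomorphic majorant.} On $\cG$ we have $|\phi-1|\leq\eps$ on the closed unit disc, so we can define
\[ \Delta(\zeta)=\varrho\big(\phi(\zeta)^{-1/k}-1\big),\qquad u=\sup_{|\zeta|\leq1}|\Delta(\zeta)|. \]
By the Cauchy--Schwarz inequality, $\Phi_k(A+\zeta D)\geq|\phi(\zeta)|^2\Phi_k(A)$. Using this same $k$ in the definition of $\varrho(A+\zeta D)$, we find
\begin{equation}\label{eq:Majorant} \varrho(A+\zeta D)\leq\varrho\,|\phi(\zeta)|^{-1/k}=|\varrho+\Delta(\zeta)|. \end{equation}
Moreover, $u\leq(1+O(\eps))\frac\varrho k\sum_{j\geq1}|\phi_j|$. Hence \eqref{eq:Coefficients} gives
\begin{equation}\label{eq:Increment} \one_\cG u\leq2\tau,\qquad\bE[\one_\cG u^2]\leq\frac{1+O(\eps)}M. \end{equation}

\emph{Step 4: averaging.} Since $\Delta(0)=0$, equation \eqref{eq:Weights} gives
\[ \bE_\zeta\Delta=\tfrac12\Delta'(0)=-\frac{\varrho\,\phi_1}{2k},\qquad\bE_\zeta\Delta^2=0. \]
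Let $\xi\in\C$ have modulus $2s$, and note that $s\tau\leq\eps$. For $|x|\leq1$ we have $e^x\leq1+x+\frac12x^2+|x|^3$. Apply this with $x=\re\xi\Delta$, for which $x^2=\frac12(|\xi\Delta|^2+\re\xi^2\Delta^2)$. On $\cG$ we obtain
\[ \bE_\zeta e^{\re\xi\Delta}\leq1-\frac\varrho{2k}\re\xi\phi_1+(1+O(\eps))s^2u^2. \]
Because $\bE\phi_1=0$, we have
\[ \frac\varrho k\,|\bE[\one_\cG\phi_1]|=\frac\varrho k\,|\bE[\one_{\cG^c}\phi_1]|\leq\sqrt{\frac{\bP(\cG^c)}M}\leq\frac\eps M. \]
Together with \eqref{eq:Increment}, this yields
\begin{equation}\label{eq:MGF} \bE[\one_\cG e^{\re\xi\Delta}]\leq1+\frac{(1+O(\eps))s^2}M. \end{equation}

Finally, put $z=(\varrho-\eps)_+$. By \eqref{eq:Majorant}, $(\varrho(A+\zeta D)-\eps)_+\leq|z+\Delta|$. The quantity $I_0(2s|z+\Delta|)$ is the average of $e^{\re\xi(z+\Delta)}$ over the circle $|\xi|=2s$. Multiplying \eqref{eq:MGF} by $e^{\re\xi z}$ and averaging over $\xi$ completes the proof.
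\end{proof}

\subsection{The supermartingale}

Let $\Gamma\subseteq\Lambda$ be non-empty, and put $\varrho_t=\min_{\lambda\in\Gamma}\varrho_\lambda(A_{t,\lambda})$. Condition on the first $t$ samples and weights, and apply Proposition~\ref{p:Step} at a point $\lambda\in\Gamma$ attaining this minimum. Call the resulting event $\cG_t$. The next minimum $\varrho_{t+1}$ is at most the new value at that same point. Therefore, for some $\alpha=1+O(\eps)$,
\begin{equation}\label{eq:Supermartingale} e^{-\alpha s^2t/M}\,g(\varrho_t)\prod_{t'<t}\one_{\cG_{t'}},\qquad t=0,\ldots,M, \end{equation}
is a non-negative supermartingale. The probability that some $\cG_t$ fails is at most $Me^{-7L}\leq e^{-6L}$.

We will use the elementary bounds
\begin{equation}\label{eq:Bessel} I_0(z)\leq\min\{e^z,e^{z^2/4}\},\qquad I_0(z)\geq\frac{\sqrt\eps}\pi e^{(1-\eps)z},\qquad I_0(z)\geq\frac{0.99\,e^z}{\sqrt{2\pi z}}\quad(z\geq2). \end{equation}
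The two lower bounds follow from $\cos\theta\geq1-\theta^2/2$.

\section{Proof of Theorems~\ref{t:Fixed} and~\ref{t:All}}\label{a:Certificates}

We first show that a wrong count forces the margin to be small at some time. We then show that it is unlikely to recover.

For each $\lambda\in E$, consider the polygonal path through
\[ C_\lambda=A_{0,\lambda},\ A_{1,\lambda},\ \ldots,\ A_{M,\lambda},\ \bar wA_{M,\lambda},\ \hat C_\lambda. \]
Call $\lambda$ \emph{safe} if every matrix on this path is invertible. A safe point does not lie in $\Sigma$. If every point of $\partial F$ is safe, then $\#(\Sigma,F)=\#(\hat\Sigma,F)$. Indeed, the determinants along the path form a continuous family of analytic functions with no zeros on $\partial F$, and by Hurwitz's theorem their number of zeros in $F$ is constant.

\begin{lemma}\label{l:Safe}
There is a universal constant $c_2$ such that, with probability at least $1-2e^{-2L}$, inequality \eqref{eq:HatVsPath} holds, and every $\lambda\in E$ satisfying
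\[ M\hat P(\lambda)\geq1\qquad\text{and}\qquad\min_{t<M}r_t(\lambda')>c_2\eps \]
is safe.
\end{lemma}

\begin{proof}
For each $t<M$ and $\lambda'\in\Lambda$ with $A_{t,\lambda'}$ invertible, let $Q_*$ be the eigenmatrix for $A_{t,\lambda'}$. It does not depend on $\omega_{t+1}$. By Lemma~\ref{l:One}, except with probability $Me^{2L}e^{-8L}\leq e^{-5L}$, every increment $D=A_{t+1,\lambda'}-A_{t,\lambda'}$ satisfies $D^*Q_*D\preceq\tau^2\W_{\lambda'}[Q_*]$. We work on this event and that of Lemma~\ref{l:Regular}.

Let $A$ lie on the segment from $A_{t,\lambda}$ to $A_{t+1,\lambda}$. By Lemma~\ref{l:Move} and the triangle inequality,
\[ \|Av\|_{Q_*}\geq\big(r_t(\lambda')-\tau-O(\eps)\big)\big(v^*\W_{\lambda'}[Q_*]v\big)^{1/2}. \]
So $A$ is invertible if $c_2$ is large enough. The segment from $A_{M,\lambda}$ to $\bar wA_{M,\lambda}$ only multiplies by nonzero scalars. On the last segment, the margin relative to $\hat\W_\lambda$ is at least $1-O(\eps)$, by \eqref{eq:LastLeg} and Lemma~\ref{l:Regular}.
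\end{proof}

\begin{lemma}\label{l:Climb}
There is a universal constant $c_3$ with the following property. For non-empty $\Gamma\subseteq\Lambda$ and $1\leq c\leq4L$,
\[ \bP\Big(\min_{t<M}\min_{\Gamma}r_t\leq c_2\eps\ \text{ and }\ \min_\Gamma r_M\geq(1+c_3\eps)\sqrt c\Big)\leq4\sqrt c\,e^{-c}+e^{-6L}. \]
\end{lemma}

\begin{proof}
Take $s=\sqrt c$, and let $T$ be the first time at which $\min_\Gamma r_t\leq c_2\eps$. On $\{T<M\}$, \eqref{eq:Proxy} and \eqref{eq:Bessel} give $g(\varrho_T)\leq e^{O(\eps^2)c}$. Optional stopping in \eqref{eq:Supermartingale} then gives
\[ \bE\Big[\one_{T<M}\,g(\varrho_M)\prod_{t<M}\one_{\cG_t}\Big]\leq e^{(1+O(\eps))c}. \]
On the event in the lemma, $\varrho_M-\eps\geq(1+c_3\eps/2)\sqrt c$, provided $c_3$ is large and $\eps$ is small. By Markov's inequality and \eqref{eq:Bessel}, its intersection with all the $\cG_t$ has probability at most
\[ \frac{e^{(1+O(\eps))c}}{I_0((2+c_3\eps)c)}\leq\frac{\sqrt{2\pi(2+c_3\eps)c}}{0.99}\,e^{-c+(O(\eps)-c_3\eps)c}\leq4\sqrt c\,e^{-c}. \qedhere \]
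\end{proof}

By \eqref{eq:HatVsPath}, there is a universal $c_4$ such that, on the event of Lemma~\ref{l:Safe} and for $c\geq1$,
\begin{equation}\label{eq:Threshold} M\hat P(\lambda)>(1+c_4\eps)c\quad\Longrightarrow\quad r_M(\lambda')\geq(1+c_3\eps)\sqrt c. \end{equation}

\begin{proof}[Proof of Theorem~\ref{t:Fixed}]
Let $\Gamma=\{\lambda':\lambda\in\partial F\}$, and work on the event of Lemma~\ref{l:Safe}. Suppose that $M\hat P>(1+c_4\eps)c$ on $\partial F$, and that $\Sigma$ meets $\partial F$ or the counts differ. Then some point of $\partial F$ is not safe. By Lemma~\ref{l:Safe} and \eqref{eq:Threshold}, the event of Lemma~\ref{l:Climb} occurs. The total probability is at most $4\sqrt c\,e^{-c}+e^{-6L}+2e^{-2L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:All}]
Apply Lemma~\ref{l:Climb} with $c=4L$ to each singleton in $\Lambda$. Outside an event of probability
\[ e^{2L}\big(8\sqrt L\,e^{-4L}+e^{-6L}\big)+2e^{-2L}\leq e^{-L}, \]
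none of these events occurs and Lemma~\ref{l:Safe} applies. By \eqref{eq:Threshold}, every $\lambda\in E$ with $M\hat P(\lambda)>4(1+c_4\eps)L$ is then safe. This gives both claims.
\end{proof}

\section{Proof of Theorem~\ref{t:Consistent}}\label{a:Consistent}

By Lemma~\ref{l:Move} it is enough to consider $\lambda\in\Lambda$. We work on the event of Lemma~\ref{l:Regular}. We show that for each $\lambda$, each of the two inequalities fails with probability at most $2e^{-4L}$. A union bound then finishes the proof.

\subsection{Upper bound}

Use \eqref{eq:Supermartingale} with $\Gamma=\{\lambda\}$ and $s=2\sqrt L$. By Markov's inequality, $g(\varrho_M)\leq e^{9L}g(\varrho_0)$ except with probability $e^{-4L}+e^{-6L}$. The first two bounds in \eqref{eq:Bessel} turn this into
\[ \varrho_M\leq(1+O(\eps))\varrho_0+O(\sqrt L). \]
Since $\varrho_0\leq\sqrt{MP(\lambda)}$, the upper bound follows from \eqref{eq:Proxy} and \eqref{eq:HatVsPath}.

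\subsection{Lower bound}

Here we use a moment expansion, in the style of Buchholz's proof of the non-commutative Khintchine inequality \cite{Buchholz}. We may assume that $P=P(\lambda)>0$.

\emph{Normalisation.} Let $Q_*$ be the eigenmatrix for $C_\lambda$. Apply the map $A\mapsto Q_*^{1/2}AC_\lambda^{-1}Q_*^{-1/2}$ to all snapshots, and to the matrices $V_i$ representing the variance operators. Margins are unchanged. Call the transformed snapshots $Z_m$, and the transformed $\eta$ term $\mathcal R$. Then
\[ \bE Z_m=I,\qquad P\big(4\,\bE[Z_m^*Z_m]+\mathcal R[I]\big)=I. \]
Let $Z_m'=Z_m\one_{\|Z_m\|^2\leq e^2\Theta/P}$. By Lemma~\ref{l:One}, $Z_m'=Z_m$ for all $m$ except with probability $e^{-7L}$.

Put $k=\lceil3L/\eps\rceil$ and $a=\eps/k$, and define
\[ X_m=\sqrt{aP/M}\;w_m(Z_m'-\bE Z_m'),\qquad\cE_m[H]=\frac PM\big(4Z_m'^*HZ_m'+\mathcal R[H]\big). \]
These satisfy
\begin{equation}\label{eq:Letters} \bE[X_m^*X_m]\preceq\frac aMI,\qquad X_m^*X_m\preceq a\tau^2I,\qquad\bE\,\cE_m[I]\preceq\frac1MI,\qquad\cE_m[I]\preceq\tau^2I. \end{equation}
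Let $X=\sum_mX_m$ and $\cT[H]=X^*HX+\sum_m\cE_m[H]$. We claim that
\begin{equation}\label{eq:Moment} \bE\tr\cT^k[I]\leq Ne^{k^2\tau}(1+ka)^k\leq Ne^{2\eps k}. \end{equation}

\emph{Proof of \eqref{eq:Moment}.} Expand the $k$ factors of $\cT^k$. Fix the set $J\subseteq\{1,\ldots,k\}$ of positions at which the term $X^*HX$ is chosen, and let $j=|J|$. Write each $\cE_m[H]$ as $\sum_iV_{m,i}^*HV_{m,i}$, with an index set that does not depend on $m$.

For $\mathbf m\in\{1,\ldots,M\}^k$, let $U_{\mathbf m}$ be the family of $k$-fold products whose $l$th factor from the left is $X_{m_l}$ for $l\in J$ and $V_{m_l,i_l}$ for $l\notin J$. The contribution of $J$ is
\[ \sum_{\mathbf m,\mathbf m'}\bE\langle U_{\mathbf m},U_{\mathbf m'}\rangle, \]
where the sum is over pairs that agree off $J$.

Suppose a value $m$ occurs in one of $\mathbf m,\mathbf m'$ but not in the other. Then it occurs only at positions in $J$. If it occurs once, the expectation vanishes because $Z_m'-\bE Z_m'$ is centred. If it occurs more often, the expectation vanishes by \eqref{eq:Weights}. So we may also require that $\mathbf m$ and $\mathbf m'$ take the same set of values.

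Classify $\mathbf m$ by its partition $\pi$ of $\{1,\ldots,k\}$ into level sets, and let $S_\pi$ be the sum of $\bE\|U_{\mathbf m}\|^2$ over the class. Given $\mathbf m$ and the partition $\pi'$ of $\mathbf m'$, there are at most $j!$ admissible $\mathbf m'$. This is because the blocks of $\pi'$ not contained in $J$ have prescribed values, and the remaining blocks, of which there are at most $j$, share out the remaining values. The same holds with the roles exchanged. By the Cauchy--Schwarz inequality, the contribution of $J$ is therefore at most $j!\,(\sum_\pi S_\pi^{1/2})^2$.

To bound $S_\pi$, remove factors from the left. If the index of the leftmost factor occurs again, use the almost sure bounds in \eqref{eq:Letters}. If not, that factor is independent of the others, and we use the bounds in expectation and sum over at most $M$ values of its index. This gives
\[ S_\pi\leq Na^j\tau^{2(k-|\pi|)}. \]
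Building a partition one element at a time shows that
\[ \sum_\pi\tau^{k-|\pi|}\leq\prod_{l<k}(1+l\tau)\leq e^{k^2\tau/2}. \]
Finally, $\sum_j\binom kjj!\,a^j\leq(1+ka)^k$. Since $k\tau\leq\eps$ and $ka=\eps$, we obtain \eqref{eq:Moment}.

\emph{Conclusion.} The operator $\cT$ preserves positive semi-definite matrices, so the $k$th power of its spectral radius is at most $\tr\cT^k[I]$. By \eqref{eq:Moment}, the spectral radius is less than $e^{4\eps}$ except with probability $Ne^{-2\eps k}\leq e^{-5L}$. In that case
\[ H=\sum_{n\geq0}e^{-4\eps n}\cT^n[I]\succ0\qquad\text{satisfies}\qquad\cT[H]\preceq e^{4\eps}H. \]
When no snapshot is truncated, we have
\[ \sum_m\cE_m=MP\,\hat\W_\lambda,\qquad\hat C_\lambda=\bar wI+\frac X{\sqrt{aMP}}-\bar w\,\bE[Z_1-Z_1']. \]
The inequality for $H$ gives $\|Xv\|_H\leq e^{2\eps}\|v\|_H$ and $v^*\hat\W_\lambda[H]v\leq e^{4\eps}\|v\|_H^2/(MP)$. Hence the sum of the first two terms of $\hat C_\lambda$ has margin at least $e^{-2\eps}|\bar w|\sqrt{MP}-a^{-1/2}$. In the original coordinates, the last term has norm at most $2Be^{-8L}$, so it has size at most $\eps$. Since $a^{-1/2}=O(\sqrt L/\eps)$, we conclude that
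\[ \sqrt{M\hat P(\lambda)}\geq(1-O(\eps))\sqrt{MP(\lambda)}-O(\sqrt L/\eps). \]
This completes the proof of Theorem~\ref{t:Consistent}.\qed

\end{document}
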